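# The full symmetry group and the spectral decomposition of the $p$-adic Hua measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin constructed Hua measures on infinite $p$-adic matrices and proved that they are quasi-invariant under a group of almost triangular matrices. We determine their exact group of linear-fractional symmetries inside the restricted general linear group, and show that every other element sends the measure to a singular one. This holds for general, symmetric and alternating matrices over every non-Archimedean local field. We also find the ergodic decomposition in the symmetric and alternating cases. Finally, we decompose all of Neretin's unitary representations $\rho_{s,\chi}$ into irreducibles. The spectrum is discrete, multiplicity free and indexed by partitions.

## 1. Introduction

### 1.1. The measures

Let $F$ be a non-Archimedean local field, with no restriction on its characteristic or residue characteristic. Let $O$ be its ring of integers, $\pi$ a uniformizer, $\mathbb F$ the residue field, $q=|\mathbb F|$ and $t=q^{-1}$. A bar denotes reduction modulo $\pi$. We treat three cases together.

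| case | matrices in $M_n$ | $K_n$ | $h_n$ | $\varepsilon$ | $s_0$ |
|---|---|---|---|---|---|
| GL | all | $\mathrm{GL}_{2n}(O)$ | $2n$ | $0$ | $-1$ |
| Sp | symmetric | $\mathrm{Sp}_{2n}(O)$ | $n+1$ | $1$ | $-1$ |
| SO | alternating | $\mathrm{SO}_{2n}(O)$ | $n-1$ | $-1$ | $-1/2$ |

Alternating means skew-symmetric with zero diagonal. The forms are $\omega((x,y),(x',y'))=x\cdot y'-x'\cdot y$ and $Q(x,y)=x\cdot y$. By SO we mean the isometries of $Q$ that preserve each of the two families of maximal isotropic subspaces. Put $K_\infty=\bigcup K_n$ and
$$z*g=(a+zc)^{-1}(b+zd),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$

For $z\in M_n(F)$, $n\le\infty$, let $\gamma(z)$ be the supremum of the absolute values of the finite minors of $z$, including the empty minor $1$. Normalize $dz$ so that $M_n(O)$ has volume $1$. For $s>s_0$, the probability measures
$$d\mu_s^n=Z_n(s)^{-1}\gamma(z)^{-s-h_n}dz$$
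are consistent under taking upper left corners (§2). Their limit on $M_\infty(F)$ is the *Hua measure* $\mu_s$.

### 1.2. Previous results

Neretin [N1] constructed $\mu_s$ over $\mathbb Q_p$, for $s\ge0$ in the cases Sp and SO. His Theorem 1.5 gives quasi-invariance, in the case GL, under the group generated by $K_\infty$ and certain triangular matrices. These are the integral matrices with $c=0$, $a$ lower triangular, $d$ upper triangular, and units on the diagonal. Requiring ones on the diagonal gives a subgroup $\overline{\mathrm{GL}}$. For each unitary character $\chi$ of $F^\times$ he defined a unitary representation of $\overline{\mathrm{GL}}$ on $L^2(\mu_s)$ by
$$\rho_{s,\chi}(g)f(z)=|\det(a+zc)|^{s/2}\,\chi(\det(a+zc))\,f(z*g).$$
The determinant is $1$ on the unitriangular generators.

Let $\Delta$ be the block-diagonal subgroup of $K_\infty$. Bufetov–Qiu [BQ] and Qiu [Q] classified the $\Delta$-ergodic measures, with restrictions at the prime $2$ in the symmetric and skew-symmetric cases. Assiotis [A] found the ergodic decomposition of $\mu_s$ in the case GL and posed the symmetric case as a problem. Van Peski [VP] gave a second proof for GL.

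The closest spectral results are the following.

- Hill [H] and Bader–Onn [BO] decomposed $L^2$ of finite-dimensional $p$-adic Grassmannians.
- Over a finite field, Neretin [N2] constructed an invariant measure on the semi-infinite Grassmannian and decomposed its $L^2$. Poonen–Rains [PR] studied an orthogonal analogue of that measure.
- Lvov [L] diagonalized a Markov operator on $L^2$ of the Cohen–Lenstra distribution, modulo its kernel.

### 1.3. New results

Let $V=c_0(F)\oplus\ell^\infty(F)$, a space of rows with the supremum norm. Its unit ball is $L=L_-\oplus L_+$, and its coordinate vectors are $e_i,e'_j$. Let $\mathcal E$ consist of the block matrices $g$ over $F$ with bounded entries such that

- every row of $a$ and every column of $d$ tends to $0$;
- $c_{ij}\to0$ as $i+j\to\infty$.

Modulo each power of $\pi$, these conditions say that $a$ is row-finite, $d$ is column-finite and $c$ is finitely supported. Thus $\mathcal E$ is an algebra acting on $V$, and $\mathcal E^\times$ is the restricted general linear group.

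A bounded matrix $z$ has a graph $W_z=\{(x,xz):x\in c_0(F)\}$. The subspace $W_zg$ is a graph exactly when $a+zc$ is invertible on $c_0(F)$, and then $W_zg=W_{z*g}$.

Let $\Gamma$ be the group of $g\in\mathcal E^\times$ with $Lg=L$ which, in the cases Sp and SO, multiply the form by a unit. It acts on the locally compact group $\bar L=\mathbb F^{(\mathbb N)}\oplus\mathbb F^{\mathbb N}$. Define $G\subset\Gamma$ as follows.

- GL: $\bar g$ preserves the Haar measure of $\bar L$.
- Sp: $G=\Gamma$.
- SO: $\bar c$ has even rank.

**Theorem 1 (exact symmetry group).** *The set $G$ is a group. Let $s>s_0$ and $g\in\mathcal E^\times$.*

*(a) If $g\in F^\times G$, then $z\mapsto z*g$ is defined almost everywhere, is an automorphism of $\mu_0$, and*
$$\frac{d\mu_s(z*g)}{d\mu_s(z)}=\Big(\frac{\gamma(z)}{\gamma(z*g)}\Big)^{s}.$$

*(b) If $g\notin F^\times G$, there is a $\mu_s$-conull Borel set $E$ of bounded matrices such that $W_zg\ne W_{z'}$ for all $z,z'\in E$.*

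Part (a) contains Neretin's theorem. In the case GL, the group $G$ also contains arbitrary permutations of the rows and of the columns of $z$. It contains the loop groups $\mathrm{SL}_m(O((T)))$ as well, if $L_-$ and $L_+$ are identified with the negative and non-negative powers of $T$. Part (b) shows that (a) is optimal. In particular, $\mathbb Q_p$ must be read as $\mathbb O_p$ in Proposition 1.4(b),(c) of the arXiv text of [N1].

For the next theorem put $A^\vee=\mathrm{Hom}_O(A,F/O)$. In the case GL, a *paired module* is a finite $O$-module $A$ with its evaluation pairing with $A^\vee$. In the cases Sp and SO it is a finite module with a nondegenerate symmetric, respectively alternating, form $A\times A\to F/O$. Isomorphisms must then preserve the form.

Choose $\alpha_1,\alpha_2,\ldots\in A$ independently and uniformly. In the case GL choose $\beta_1,\beta_2,\ldots\in A^\vee$ in the same way, independently of the $\alpha_i$. In the other cases put $\beta_j=\alpha_j$. Let $m_A$ be the law of a Haar-random element of the coset of the compact group $N=M_\infty(O)$ given by
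$$z_{ij}\equiv\langle\alpha_i,\beta_j\rangle \pmod O.\tag{1}$$

**Theorem 2 (ergodic decomposition).** *The measures $m_A$ are $\Delta$-ergodic and mutually singular. For $s>s_0$,*
$$\mu_s=\kappa_s\sum_A\frac{|A|^{-s-\varepsilon}}{|\mathrm{Aut}\,A|}\,m_A ,$$
*where the sum is over isomorphism classes of paired modules. In the cases GL, Sp, SO respectively, $\kappa_s$ equals*
$$\prod_{j\ge1}(1-t^{s+j}),\qquad (1-t^{s+1})\prod_{j\ge1}(1-t^{2s+2j+1}),\qquad\prod_{j\ge1}(1-t^{2s+2j-1}).$$
*In particular, $\gamma<\infty$ almost everywhere and $\mu_s=(\kappa_s/\kappa_0)\gamma^{-s}\mu_0$.*

The case GL is Assiotis's theorem. The cases Sp and SO are new, and Sp solves his problem, including $p=2$. For $s=0$ their weights are distributions familiar from [CKLPW] and [D, BKLPR].

Fix a character $\psi$ of $F$ that is trivial on $O$ but not on $\pi^{-1}O$. In the case GL the characters of $N$ are $\psi_\xi(z)=\psi(\sum\xi_{ij}z_{ij})$, where $\xi$ is a finitely supported matrix over $F/O$. Let $A(\xi)$ be the module generated by the rows of $\xi$.

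For a finite module $B$, let $Y_B=B^{\mathbb N}\times B^{(\mathbb N)}$. This is a locally compact group of columns $(u;v)$, on which $G$ acts by left multiplication. We normalize its Haar measure so that $\{v=0\}$ has mass $1$.

**Theorem 3 (spectral decomposition).** *Consider the case GL.*

*(a) Every $\rho_{s,\chi}$ is a direct sum of pairwise inequivalent irreducible representations, indexed by the isomorphism classes of finite $O$-modules $B$. The summands remain irreducible and inequivalent on $K_\infty$. The representations $\rho_{s,\chi}$ and $\rho_{s',\chi'}$ are equivalent if $\chi=\chi'$ on $O^\times$, and disjoint otherwise.*

*It therefore suffices to describe the summands for $s=0$ and $\chi(\pi)=1$.*

*(b) For $\chi=1$ the decomposition is given by a $G$-equivariant unitary isomorphism, written explicitly in (8):*
$$L^2(\mu_0)\cong\bigoplus_B L^2(Y_B)^{\mathrm{Aut}\,B}.$$

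*(c) If $\chi$ has conductor exponent $r\ge1$, the summand indexed by $B$ is generated by the functions $1_N\psi_\xi$ with $A(\pi^r\xi)\cong B$.*

## 2. Finite-dimensional preliminaries

We claim no novelty in this section. The consistency argument is Neretin's. The integrals $Z_n(s)$ for Sp and SO, left unevaluated in [N1], are instances of the Gindikin–Karpelevich formula (compare the Siegel series in [S]).

The group $K_n$ acts transitively on the Grassmannian of $n$-dimensional subspaces of $F^{2n}$, and likewise over $\mathbb F$. Here we take isotropic subspaces for Sp, and one family of isotropic subspaces for SO. Over $F$, the graphs of matrices in $M_n(F)$ form a conull chart.

Put $\Lambda_z=\{x\in O^n:xz\in O^n\}$. Smith normal form gives $\gamma(z)=[O^n:\Lambda_z]$. Let $g\in K_n$ and $T=a+zc$. Since $g$ preserves $O^{2n}$, we have $\Lambda_{z*g}=\Lambda_zT$, so
$$|\det(a+zc)|=\gamma(z)/\gamma(z*g).\tag{2}$$
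The differential of $z\mapsto z*g$ is $w\mapsto T^{-1}wT'$, where $T'=d-c(z*g)$. Here $\det T\det T'=\det g$, and $T'=(T^\top)^{-1}$ for Sp and SO. The Jacobian is therefore $|\det T|^{-h_n}$. Hence $\nu^n=\gamma^{-s-h_n}dz$ satisfies
$$d\nu^n(z*g)=|\det(a+zc)|^s\,d\nu^n(z).\tag{3}$$

Write the image of $\nu^{n+1}$ under the corner map as $\varphi\,\nu^n$, where $\varphi$ is obtained by integration along fibres and may be infinite. The corner map commutes with $K_n$, and for $g\in K_n$ the cocycle in (3) depends only on the corner. So $\varphi$ is invariant, and hence constant almost everywhere. It is also $M_n(O)$-periodic, so $\varphi\equiv\varphi(0)$.

Border the zero matrix by a column $x$, a row $x'$ and a diagonal entry $y$. In the three cases, $\gamma$ equals
$$\max\big(\max(1,\|x\|)\max(1,\|x'\|),|y|\big),\qquad\max(1,\|x\|^2,|y|),\qquad\max(1,\|x\|)^2 .$$
For $n\ge1$ and $R\in q^{\mathbb Z}$,
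$$\int_{F^n}\max(R,\|x\|)^{-\beta}dx=R^{n-\beta}\frac{1-t^\beta}{1-t^{\beta-n}}$$
if $\beta>n$, and the integral diverges otherwise. Integrating first in $y$, we find that $Z_{n+1}/Z_n=\varphi(0)$ equals, respectively,
$$\frac{(1-t^{s+2n+1})(1-t^{s+2n+2})}{(1-t^{s+n+1})^2},\qquad
\frac{(1-t^{s+n+2})(1-t^{2s+2n+2})}{(1-t^{s+n+1})(1-t^{2s+n+2})},\qquad
\frac{1-t^{2s+2n}}{1-t^{2s+n}}.$$
The recursion starts from $Z_0=1$, or from $Z_1=1$ for SO.

Thus all $Z_n(s)$ are finite exactly when $s>s_0$. In that range the $\mu_s^n$ are consistent and $Z_n(s)\to\kappa_s^{-1}$. By (3), $\mu_0$ is $K_\infty$-invariant.

## 3. Proof of Theorem 2

For $z\in M_n(F)$ put $A(z)=O^n/\Lambda_z$. Let $\alpha_i\in A(z)$ be the class of $e_i$, and let $\beta_j\in A(z)^\vee$ be the map $x\mapsto(xz)_j\bmod O$. Both tuples generate, and (1) holds. For Sp and SO, the matrix $z$ induces a nondegenerate form on $A(z)$ that identifies $\beta_j$ with $\alpha_j$. The same definitions apply to bounded infinite $z$, with $L_-$ in place of $O^n$.

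Conversely, generating tuples in a paired module $A$ define a class $z\bmod O$ by (1), and identify $A(z)$ with $A$. This gives:

> (★) The classes $z\in M_n(F/O)$ with $A(z)\cong A$ correspond bijectively to the $\mathrm{Aut}\,A$-orbits of generating tuples. These orbits are free.

The total number of tuples, generating or not, is $|A|^{h_n-\varepsilon}$. Each class in (★) has $\nu^n$-mass $|A|^{-s-h_n}$. So for every event $E$ that depends only on the $n\times n$ corner,
$$Z_n(s)\,\mu_s(E)=\sum_A\frac{|A|^{-s-\varepsilon}}{|\mathrm{Aut}\,A|}\;m_A\big(E\cap\{(\alpha_i)_{i\le n}\text{ and }(\beta_j)_{j\le n}\text{ generate}\}\big).$$
Fix $E$ and let $n\to\infty$. Monotone convergence gives the formula for $\mu_s$.

Under $m_A$, almost surely $z$ is bounded, $A(z)\cong A$ and $\gamma(z)=|A|$. This proves mutual singularity and the formula for $d\mu_s/d\mu_0$.

The measure $m_A$ is $\Delta$-invariant because $\mathrm{GL}_n(O)$ preserves the uniform measure on $A^n$ and $\Delta$ acts on $N$ by automorphisms. Principal submatrices on disjoint index sets are independent under $m_A$. Approximate an invariant event $E$ by an event depending on a finite corner, and permute that corner onto disjoint indices. This gives $m_A(E)=m_A(E)^2$, which proves ergodicity. ∎

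All $\mu_s$ are thus equivalent, so "almost every" is unambiguous. For $k\in K_\infty$ put $\Omega_k=\{z:z*k\in N\}$. This set depends only on $\bar k$, so there are countably many such sets.

**Lemma 4.** *The restriction of $\mu_0$ to $N$ is $\kappa_0$ times Haar measure, and $\Omega=\bigcup_k\Omega_k$ is conull.*

*Proof.* The first claim is the term $A=0$ of Theorem 2. The conditional expectation of $1_\Omega$ given the $n\times n$ corner is $K_n$-invariant, hence constant. By martingale convergence, $1_\Omega$ is almost everywhere constant. Finally, $\mu_0(\Omega)\ge\kappa_0>0$. ∎

## 4. Proof of Theorem 1(a)

Put $U=\bar L_+$, and let $I$ be its stabilizer in $\Gamma$. The next lemma is modelled on the description of generators over a finite field in [N2].

**Lemma 5.** *$G$ is a group, and $G=\{g\in\Gamma:Ug\in UK_\infty\}=IK_\infty$.*

*Proof.* Let $g\in\Gamma$. The subspace $Ug$ is compact and open. For large $n$ it therefore lies between $U_n=\{y\in U:y_1=\dots=y_n=0\}$ and $U+\langle e_1,\dots,e_n\rangle$. The quotient of these two spaces is $\mathbb F^{2n}$.

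The subspace $Ug/U_n$ has dimension $n$ exactly when $\bar g$ preserves Haar measure. For Sp and SO it is maximal isotropic, since $U$ is isotropic and equals its own orthogonal complement. For SO it lies in the family of $U/U_n$ exactly when $\dim Ug/(U\cap Ug)=\operatorname{rank}\bar c$ is even. Transitivity of $K_n$ now gives the two equalities.

Having equal Haar measure is a $\Gamma$-invariant equivalence relation on compact open subspaces. In the case SO, so is evenness of $\dim U'/(U'\cap U'')$ on maximal isotropic ones. In these two cases $G$ is the stabilizer of the class of $U$, hence a group. For Sp there is nothing to prove. ∎

**Lemma 6.** *Every $g\in I$ maps $N$ bijectively onto itself and preserves its Haar measure.*

*Proof.* The lower left blocks of $g$ and $g^{-1}$ vanish modulo $\pi$. So $a$ is invertible modulo $\pi$, and a geometric series makes it invertible on $L_-$. Thus
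$$g=\begin{pmatrix}1&0\\c_1&1\end{pmatrix}\begin{pmatrix}a&0\\0&d_1\end{pmatrix}\begin{pmatrix}1&b_1\\0&1\end{pmatrix},\qquad c_1=ca^{-1},\quad b_1=a^{-1}b,\quad d_1=d-ca^{-1}b.\tag{4}$$
For Sp and SO, the isotropy of $L_-g$ and $L_+g^{-1}$ shows that $b_1,c_1\in M_\infty(O)$. So all three factors lie in $I$.

The third factor acts on $N$ by a translation. The second acts by the continuous automorphism $z\mapsto a^{-1}zd_1$. Both preserve Haar measure.

The first factor acts by the bijection $z\mapsto(1+zc_1)^{-1}z$, where $c_1\equiv0\pmod\pi$. Modulo any given $\pi^m$, this map is unchanged if $c_1$ is replaced by a large finite corner. The resulting element of $K_\infty$ preserves $N$ and $\mu_0$, hence Haar measure. A measure on $N$ is determined by its reductions modulo all $\pi^m$, so the first factor also preserves Haar measure. ∎

Scalars act trivially, so let $g\in G$. The partial map $z\mapsto z*g$ is injective. It is Borel by the Lusin–Souslin theorem, since the pairs $(z,(a+zc)^{-1})$ form a Borel set that projects injectively to $z$.

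For $k\in K_\infty$ write $k^{-1}g=ik'$ with $i\in I$ and $k'\in K_\infty$. For almost every $z\in\Omega_k$,
$$z*g=((z*k)*i)*k'.$$
By Lemmas 4 and 6 this is a composition of $\mu_0$-preserving injections. The sets $\Omega_k$ cover a conull set, and the same argument applies to $g^{-1}$. So $g$ is an automorphism of $\mu_0$. The Radon–Nikodym formula follows from $\mu_s\propto\gamma^{-s}\mu_0$. ∎

For $g\in G$ we still have $\Lambda_{z*g}=\Lambda_z(a+zc)$. Thus $\gamma(z)/\gamma(z*g)$ is the volume of $L_-(a+zc)$ relative to the commensurable module $L_-$. This extends Neretin's cocycle $|\det(a+zc)|$.

## 5. Proof of Theorem 1(b)

The idea is that a typical subspace $W_z$ determines the lattice $L$ up to a scalar. Let $\bar W_z$ be the image of $W_z\cap L$ in $\bar L$. By a *functional* we mean a map $(x,y)\mapsto xu+yv$, where $u$ is a bounded column and $v$ is a column tending to $0$. The columns of elements of $\mathcal E$ are functionals.

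**Lemma 7.** *(i) If $S\subset\bar L$ is a Haar-null Borel subgroup, then $\bar W_z\cap S=0$ for almost every $z$.*

*(ii) If $\phi$ is a functional, then $\phi(W_z\cap L)=\phi(L)$ for almost every $z$.*

*Proof.* The hypotheses are stable under $K_\infty$. By Lemma 4 we may therefore take $z$ Haar-distributed in $N$.

Let $0\ne x\in\mathbb F^{(\mathbb N)}$. In all three cases, the image of the homomorphism $z\mapsto x\bar z$ contains every vector that vanishes on the support of $x$. So $x\bar z$ is uniform on an open subgroup of $\mathbb F^{\mathbb N}$. Hence $(x,x\bar z)\notin S$ almost surely. There are countably many $x$, which proves (i).

For (ii), we may assume $\phi\ne0$ and scale it so that $\phi(L)=O$. The assertion fails only if $\bar u+\bar z\bar v=0$. This is impossible if $\bar v=0$. If $\bar v\ne0$, it has probability zero by the preceding argument applied to columns. ∎

Suppose that the conclusion of (b) fails for $g\in\mathcal E^\times$, that is:

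> (†) Every conull Borel set of bounded matrices contains $z,z'$ with $W_zg=W_{z'}$.

We show that $g\in F^\times G$.

**Step 1: after rescaling, $Lg=L$.** For $h\in\mathcal E^\times$ put
$$S(h)=\{\bar w:w\in L,\ \|wh\|<1\}\subset\bar L.$$
For large $m$, the condition $\|wh\|<1$ defines a closed subgroup of the $\sigma$-compact group $L/\pi^mL$. So $S(h)$ is $\sigma$-compact, and hence Borel.

As $j$ increases, $S(\pi^jg)$ increases from $0$ to $\bar L$ in finitely many steps. Since $\bar L$ is uncountable, we can rescale $g$ so that $S(\pi g)/S(g)$ is uncountable. With $L'=Lg^{-1}$,
$$S(\pi g)/S(g)\;\cong\;\frac{L\cap L'}{(\pi L\cap L')+(L\cap\pi L')}\;\cong\;S(\pi g^{-1})/S(g^{-1}).$$
The second isomorphism is induced by $w\mapsto wg$. Thus both $S(g)$ and $S(g^{-1})$ have uncountable index. They are Haar-null because Haar measure on $\bar L$ is $\sigma$-finite.

Apply Lemma 7 to these two subgroups and to all columns of $g$ and $g^{-1}$. By (†), the resulting conull set contains $z,z'$ with $W_zg=W_{z'}$.

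If $w\in W_z$ has norm $1$, then $\bar w\notin S(g)$, so $\|wg\|\ge1$. Thus $g$ does not decrease norms on $W_z$. Likewise, $g^{-1}$ does not decrease norms on $W_{z'}$. Hence $(W_z\cap L)g=W_{z'}\cap L$. Every column $\phi$ of $g$ therefore satisfies $\phi(L)=\phi(W_z\cap L)\subset O$, and the same argument applies to $g^{-1}$. So $Lg=L$.

**Step 2: $g\in\Gamma$.** Only Sp and SO need an argument. By (†), the Borel set of $z$ for which $W_zg$ is isotropic is not null. By Lemma 4 there is $k\in K_\infty$ such that $W_zk^{-1}g$ is isotropic for a set of $z\in N$ of positive Haar measure. Let $\omega'$, or $Q'$, be the pullback of the form by $k^{-1}g$.

Put $w_i=(e_i,e_iz)$. Consider the quantities $\omega'(w_i,w_j)$, or $Q'(w_i)$ and $Q'(w_i+w_j)$. Each is a series of degree at most $2$ in the independent entries of $z$, with coefficients tending to zero.

A nonzero series of this kind vanishes only on a null set. Indeed, if it is nonconstant, regard it as a polynomial in one variable that occurs in it. Its leading coefficient is a nonzero series of smaller degree in the other variables, so induction on the degree and Fubini's theorem apply.

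All our series are therefore zero. Consequently, on every coordinate subspace $F^{2n}$ with $n\ge2$, the pulled-back form vanishes on the graph of every $z\in M_n(F)$.

*Case Sp.* The vanishing reads $H_0+H_1z-zH_1^\top+zH_2z=0$, where the $H_i$ are the blocks of $\omega'$. Scaling $z$ separates the degrees. This gives $H_0=H_2=0$, and shows that $H_1z$ is symmetric for every symmetric $z$. Taking $z=x^\top x$ shows that every nonzero column is an eigenvector of $H_1$. So $H_1$ is scalar.

*Case SO.* For $x\ne0$, the vector $xz$ runs through $x^\perp$. Write $Q'(x,y)=Q_0(x)+xH_1y^\top+Q_2(y)$. Scaling $y\in x^\perp$ gives $Q_0=Q_2=0$, and shows that $xH_1y^\top=0$ whenever $x\cdot y=0$. Again $H_1$ is scalar.

Finitely supported vectors are dense in each $L/\pi^mL$. So the pulled-back form is a scalar multiple of the original form on all of $L$. The scalar is a unit because $Lg=L$.

**Step 3: $g\in G$.** Take $z,z'\in\Omega$ with $W_zg=W_{z'}$. Translations by elements of $N$ belong to $G$, so $W_z=W_0h$ and $W_{z'}=W_0h'$ for some $h,h'\in G$.

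The element $g_1=hgh'^{-1}\in\Gamma$ stabilizes $W_0$. Its block $b$ is zero and its block $d$ is invertible. Hence
$$Ug_1=\{(y\bar d^{-1}\bar c,\,y):y\in\mathbb F^{\mathbb N}\}.$$
The matrix $\bar d^{-1}\bar c$ is finitely supported. For Sp and SO, it is symmetric or alternating by isotropy. Therefore $Ug_1\in UK_\infty$, and Lemma 5 gives $g_1\in G$. So $g\in G$. ∎

## 6. Proof of Theorem 3: reductions and the trivial character

From now on we are in the case GL. Let $\mathcal H_n\subset L^2(\mu_s)$ consist of the functions of the $n\times n$ corner.

### 6.1. Reductions

Let $h$ be a unitriangular generator of $\overline{\mathrm{GL}}$, and let $h^{(n)}\in K_n$ be its truncation. They act identically on $\mathcal H_n$, so $\rho(h^{(n)})\to\rho(h)$ strongly. Thus $K_\infty$ and $\overline{\mathrm{GL}}$ have the same intertwining operators, and we may work with $K_\infty$.

Write $\chi=\chi_0|\cdot|^{i\tau}$ with $\chi_0(\pi)=1$. By (2) and Theorem 2, multiplication by $(\kappa_s/\kappa_0)^{1/2}\gamma^{-s/2-i\tau}$ is a unitary equivalence from $\rho_{s,\chi}$ to $\rho_{0,\chi_0}$.

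For $u\in O^\times$, let $g_n$ multiply $e_n$ by $u$ and fix the other coordinates. Then $\rho_{s,\chi}(g_n)\to\chi(u)$ strongly. This proves disjointness when the restrictions to $O^\times$ differ.

It remains to decompose $\rho_{0,\chi}$ with $\chi(\pi)=1$. In this section $\chi=1$.

### 6.2. Mean value formulas

We use analogues of the Siegel and Rogers formulas for random lattices [R]. Regard $\phi=(u;v)\in Y_B$ as the homomorphism $L\to B$, $(x,y)\mapsto xu+yv$.

The group $G$ preserves Haar measure on $Y_B$. Indeed, $K_n$ permutes the finite set $B^{2n}$ of initial coordinates. The factors in (4) act by shears or by automorphisms of the compact and discrete factors.

For a function $f$ on $Y_B$ put
$$\Theta_Bf(z)=\sum_{\substack{\phi\in Y_B\ \text{surjective}\\ \phi(W_z\cap L)=0}}f(\phi).$$
Then $\Theta_Bf(z*g)=\Theta_B(f\circ g^{-1})(z)$. A *test function* is a locally constant function with compact support.

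Write $B=\bigoplus_{j=1}^lO/\pi^{\lambda_j}$. Let $v^0$ consist of the $l$ standard generators followed by zeros, and let $u^j\in(O/\pi^{\lambda_j})^{\mathbb N}$ be the $j$-th component of $u$. Define
$$f_0=1_{\{v=v^0\}},\qquad f_1=f_0\cdot\psi\Big(-\sum_{j\le l}\pi^{-\lambda_j}u^j_j\Big).$$

**Lemma 8.** *For every finite module $A$,*
$$\int\Theta_Bf_0\,dm_A=1,\qquad\int|\Theta_Bf_1|^2\,dm_A=1.$$
*On $N$ we have $\Theta_Bf_1=\psi_\xi$, where $\xi=\mathrm{diag}(\pi^{-\lambda_1},\dots,\pi^{-\lambda_l},0,\dots)$.*

*Proof.* Let $A(z)=A$, with generating sequences $\alpha_i,\beta_j$ as in §3. Let $\Lambda^*$ be the module of bounded columns $w$ with $\Lambda_zw\subset O$. Then $\Lambda^*/O^{\mathbb N}=A^\vee$, and the $j$-th column $z^j$ of $z$ has class $\beta_j$.

The map $(u;v^0)$ vanishes on $W_z\cap L=\{(x,xz):x\in\Lambda_z\}$ exactly when $u^j+z^j\in\pi^{\lambda_j}\Lambda^*$ for all $j\le l$. A solution $u$ exists exactly when
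$$\beta_j\in\pi^{\lambda_j}A^\vee\qquad(j\le l).\tag{5}$$
The solutions then form a coset of $\{(\theta(\alpha_i))_i:\theta\in\mathrm{Hom}(A,B)\}$. This group has order $H=\prod_j|A/\pi^{\lambda_j}A|$. The character in the definition of $f_1$ is trivial on it exactly when
$$\alpha_j\in\pi^{\lambda_j}A\qquad(j\le l).\tag{6}$$

So $\Theta_Bf_0$ equals $H$ on the event (5) and vanishes elsewhere. Likewise, $|\Theta_Bf_1|$ equals $H$ on the intersection of (5) and (6) and vanishes elsewhere. Under $m_A$ these events are independent, and each has probability $1/H$. This gives both integrals.

For $z\in N$ the unique solution is $u^j=-z^j$, which gives the last assertion. ∎

**Lemma 9.** *For nonnegative Borel functions $f$, and hence for test functions, $\int\Theta_Bf\,d\mu_0=\int_{Y_B}f$.*

*Proof.* By Theorem 1(a), the left side defines a $G$-invariant measure on the set of surjective $\phi$. By Lemma 8 it gives mass $1$ to $\{v=v^0\}$. On that set it is invariant under the maps $u\mapsto u+bv^0$, $b\in N$. These include all translations, so the measure agrees there with Haar measure.

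The group $\mathrm{GL}_{2n}(O)$ is transitive on surjections $O^{2n}\to B$. So the countably many $K_\infty$-translates of $\{v=v^0\}$ cover all surjective $\phi$. The surjective $\phi$ form a Haar-conull set. ∎

A pair of surjections onto $B$ and $B'$ is a surjection onto a unique submodule $S\subset B\oplus B'$ that projects onto both factors. Thus
$$\Theta_Bf\cdot\Theta_{B'}f'=\sum_S\Theta_S\big((f\otimes f')|_{Y_S}\big).$$
Let $\mathcal P$ be the span of all $\Theta_Bf$ with $f$ a test function. It is an algebra of integrable functions, closed under conjugation. Hence $\mathcal P\subset L^2(\mu_0)$.

By Goursat's lemma, each $S$ is the fibre product of surjections $p:B\to D$ and $p':B'\to D$. The pair $(p,p')$ is unique up to the free action of $\mathrm{Aut}\,D$. Let $p_*f$ be the integral of $f$ along the fibres of $Y_B\to Y_D$, that is, an average in $u$ and a sum in $v$. By Fubini's theorem,
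$$\int_{Y_S}f\otimes\overline{f'}=\langle p_*f,p'_*f'\rangle_{L^2(Y_D)}.$$
Put $R_Df=|\mathrm{Aut}\,D|^{-1/2}\sum_{p\in\mathrm{Sur}(B,D)}p_*f$. Lemma 9 now gives
$$\langle\Theta_Bf,\Theta_{B'}f'\rangle=\sum_D\langle R_Df,R_Df'\rangle.\tag{7}$$
The special case where $f$ and $f'$ are the indicators of $\{v=0\}$ is an identity of Lvov [L].

Write $H_D=L^2(Y_D)^{\mathrm{Aut}\,D}$. By (7), the rule
$$\Theta_Bf\longmapsto(R_Df)_D\tag{8}$$
extends to a $G$-equivariant isometry from the closure $\overline{\mathcal P}$ into $\bigoplus_DH_D$.

This isometry is onto. If $f$ is an $\mathrm{Aut}\,B$-invariant test function, then $R_Bf=|\mathrm{Aut}\,B|^{1/2}f$. Every other nonzero $R_Df$ is an invariant test function with $|D|<|B|$. By induction on $|B|$, the image contains all invariant test functions, and these are dense.

### 6.3. Completeness

We prove that $\overline{\mathcal P}=L^2(\mu_0)$. Put
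$$\sigma_n(z)=|\mathrm{Sur}(A(z),\mathbb F^n)|=\Theta_{\mathbb F^n}1_{\{v=0\}}(z).$$
Since $|\mathrm{GL}_j(\mathbb F)|\ge\kappa_0q^{j^2}$, formula (7) gives
$$\|\sigma_n\|^2=\sum_{j\le n}\frac{|\mathrm{Sur}(\mathbb F^n,\mathbb F^j)|^2}{|\mathrm{GL}_j(\mathbb F)|}\le\kappa_0^{-1}\sum_{j\le n}q^{2nj-j^2}\le\mathrm{const}\cdot q^{n^2}.$$

The ratio $\sigma_n/|\mathrm{GL}_n(\mathbb F)|$ counts the subspaces of codimension $n$ in $A(z)/\pi A(z)$. The $q$-binomial theorem therefore gives, almost everywhere,
$$1_N=\sum_{n\ge0}a_n\sigma_n,\qquad a_n=\frac{(-1)^nq^{n(n-1)/2}}{|\mathrm{GL}_n(\mathbb F)|}.$$

Multiply this identity by $\Theta_Bf_1$. Each product $\sigma_n\Theta_Bf_1$ lies in $\mathcal P$. Since $\sigma_n$ depends only on $A(z)$, Lemma 8 and Theorem 2 give
$$\|a_n\sigma_n\Theta_Bf_1\|=|a_n|\,\|\sigma_n\|\le\mathrm{const}\cdot q^{-n/2}.$$
So the series converges in $L^2$, and $1_N\psi_\xi\in\overline{\mathcal P}$ for every diagonal $\xi$ of the form in Lemma 8.

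By Smith normal form and $\Delta$-invariance, the same holds for every $\xi$. Hence $L^2(N)\subset\overline{\mathcal P}$. By Lemma 4, the $K_\infty$-translates of $L^2(N)$ span a dense subspace of $L^2(\mu_0)$.

### 6.4. Irreducibility

The space $L^2(Y_B)$ has the orthonormal basis
$$\delta_{\eta,w}(u;v)=\psi\Big(\sum_i\langle\eta_i,u_i\rangle\Big)1_{\{v=w\}},\qquad\eta\in(B^\vee)^{(\mathbb N)},\quad w\in B^{(\mathbb N)}.$$
The element $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\in K_\infty$ multiplies $\delta_{\eta,w}$ by $\psi_\xi(b)$, where $\xi_{ij}=-\langle\eta_i,w_j\rangle$. We have $|A(\xi)|\le|B|$. Equality holds exactly when $\eta$ and $w$ both generate, and then $A(\xi)\cong B$. So these characters determine $B$, and the $H_B$ are pairwise inequivalent.

By (★), for each $\xi$ with $A(\xi)\cong B$ the $\psi_\xi$-eigenspace of $H_B$ is a line. The group $\Delta$ permutes these lines transitively. Let $\Pi$ be the projection of $L^2(Y_B)$ onto the sum of the eigenspaces with $A(\xi)\cong B$.

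Let $k_m\in K_\infty$ exchange $e_i$ and $e'_i$ for $m<i\le2m$. Fix a basis vector $\delta$ and take $m$ large. In each exchanged coordinate, $k_m$ replaces the factor $1_{\{v_i=0\}}$ of $\delta$ by $1_{\{u_i=0\}}$. The latter has equal coefficients at all pairs $(\eta_i,w_i)$. Therefore $\|(1-\Pi)k_m\delta\|^2$ is at most twice the probability that $m$ independent uniform elements fail to generate $B$. It follows that $(1-\Pi)k_m\to0$ strongly.

Consequently, $\Pi$ does not annihilate any nonzero closed invariant subspace of $H_B$. Such a subspace is stable under the eigenprojections, so it contains one of the lines above, and hence all of them. Its orthogonal complement must then be zero. Thus $H_B$ is irreducible under $K_\infty$. This proves Theorem 3 for $\chi$ trivial on $O^\times$. ∎

**Corollary 10.** *The functions $A\mapsto|\mathrm{Sur}(A,B)|$ span a dense subspace of $L^2$ of the Cohen–Lenstra distribution $\kappa_0/|\mathrm{Aut}\,A|$.*

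*Proof.* The only $\Delta$-fixed vectors in $H_B$ are the multiples of $\delta_{0,0}$, because every other basis vector has an infinite orbit. By induction on $|B|$, the map (8) sends the span of the functions $|\mathrm{Sur}(A(z),B)|$ onto the span of these vectors. Every function of $A(z)$ is $\Delta$-fixed. ∎

Lvov [L] identifies the orthogonal complement of this span with the kernel of his Markov operator. That kernel is therefore zero.

## 7. Proof of Theorem 3: ramified characters

Let $s=0$ and $\chi(\pi)=1$. Suppose that $\chi$ is nontrivial on $O^\times$, and let $r\ge1$ be minimal with $\chi(1+\pi^rO)=1$. Let $\varphi^n_\xi\in\mathcal H_n$ be the function $1_{M_n(O)}\psi_\xi$ of the corner, where $\xi\in M_n(F/O)$.

**Lemma 11.** *Every bounded operator on $\mathcal H_n$ that commutes with $K_n$ multiplies $\varphi^n_\xi$ by a scalar depending only on the isomorphism class of $A(\pi^r\xi)$. Vectors $\varphi^n_\xi$ belonging to different classes generate orthogonal subrepresentations.*

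*Proof.* We use Mackey's description of intertwining operators. To $f\in\mathcal H_n$ attach
$$\Phi(w_1\ w_2)=\chi(\det w_1)\,f(w_1^{-1}w_2).$$
This identifies $\mathcal H_n$ with the square-integrable functions on bases $w=(w_1\ w_2)$ of rank $n$ summands of $O^{2n}$ that satisfy $\Phi(uw)=\chi(\det u)\Phi(w)$ for $u\in\mathrm{GL}_n(O)$. The group $K_n$ acts by right translation.

Take $m\ge r$ large enough that $\pi^m$ kills the matrices $\xi$ under consideration. An intertwiner preserves the vectors fixed by the congruence subgroup of level $\pi^m$. These vectors form the analogous function space over $R=O/\pi^m$. There, intertwiners correspond to kernels satisfying
$$\mathcal K(uwg,u'w'g)=\chi(\det u)\,\overline{\chi(\det u')}\,\mathcal K(w,w').$$

Two free rank $n$ summands $W,W'\subset R^{2n}$ have a common complement, obtained by lifting one from $\mathbb F$. So the pair is conjugate to the pair of graphs of $0$ and $\mathrm{diag}(\pi^{l_1},\dots,\pi^{l_n})$, where $0\le l_1\le\dots\le l_n\le m$. The module $R^{2n}/(W+W')$ determines the $l_i$.

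Suppose $l_1<r$. Choose a unit $u=1+\pi^{l_1}x$ with $\chi(u)\ne1$. Consider the map $e'_1\mapsto xe_1+ue'_1$ that fixes all other coordinate vectors. It fixes $W$ pointwise and acts on $W'$ with determinant $u$. Hence every kernel vanishes on this orbit.

Suppose $l_1\ge r$. Then $W\equiv W'\pmod{\pi^r}$, so an element stabilizing both has congruent determinants on them. The orbit therefore supports exactly one kernel up to a scalar. It can be normalized to equal $1$ on bases with $w\equiv w'\pmod{\pi^r}$.

Now use the bases $(1\ z)$ with $z\in M_n(R)$. On functions supported in this chart, the intertwiners are exactly the convolutions with $\mathrm{GL}_n(R)\times\mathrm{GL}_n(R)$-invariant functions on $\pi^rM_n(R)$. The restriction of $\psi_\xi$ to that subgroup corresponds to $\pi^r\xi$, and its orbit corresponds to the class of $A(\pi^r\xi)$. By Fourier transform, intertwiners act on the $\varphi^n_\xi$ by functions of this class, and every such function occurs.

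For the last assertion, take an intertwiner that is $1$ on one class and $0$ on another. Averaging it with its adjoint gives a self-adjoint intertwiner with the same property. Its eigenspaces are invariant and orthogonal. ∎

As $n\to\infty$, we have $\varphi^n_\xi\to1_N\psi_\xi\ne0$ in $L^2(\mu_0)$. Let $H_{B,\chi}$ be the closed $K_\infty$-span of these limits with $A(\pi^r\xi)\cong B$. The spaces $H_{B,\chi}$ are nonzero. They are mutually orthogonal by Lemma 11, and their Hilbert direct sum is $L^2(\mu_0)$ by Lemma 4.

Let $J$ be a bounded operator that commutes with $K_\infty$, and let $P_n$ be the projection onto $\mathcal H_n$. The operators $P_nJP_n$ commute with $K_n$, are uniformly bounded, and converge strongly to $J$. Passing to the limit in Lemma 11 shows that $J$ multiplies $1_N\psi_\xi$ by a scalar depending only on $A(\pi^r\xi)$. So $J$ is scalar on each $H_{B,\chi}$.

Hence the $H_{B,\chi}$ are irreducible and pairwise inequivalent. This completes the proof of Theorem 3. ∎
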